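\documentclass[11pt]{article}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal subspace designs of Baer sublines and\\ the main conjecture for MSRD codes with $2\times2$ blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sum-rank analogue of the MDS conjecture for $2\times 2$ blocks: if $q\ge53$, a non-trivial $\F_{q^2}$-linear MSRD code has at most $q-1$ such blocks. This is sharp. We also classify these codes, for every $q$, when there are at least $52$ blocks and both the dimension and the codimension are at least $5$. Besides the linearized Reed--Solomon codes and their twists there is exactly one further type, and we show that it occurs for every odd $q$ in this range of parameters.
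\end{abstract}

\begin{footnotesize}
\noindent\textbf{Keywords}: Subspace design; MSRD code; MDS conjecture; Baer subline; Hermitian form.

\noindent\textbf{MSC2020}: Primary 51E21; 94B05. Secondary 51E22.
\end{footnotesize}

\section{Introduction}

Santonastaso and Zullo \cite{SZ} showed that linear maximum sum-rank distance (MSRD) codes are described by \emph{optimal subspace designs}, just as MDS codes are described by arcs. This paper deals with square blocks over a quadratic extension. We write $F=\F_q$, $K=\F_{q^2}$, $\sigma(z)=\bar z=z^q$ and $\N(z)=z\bar z$.

\begin{definition}
Let $V=V(k,q^2)$ and let $U_1,\dots,U_t$ be $2$-dimensional $F$-subspaces of $V$, called \textbf{blocks}. They form an \textbf{optimal design} if
\[
\sum_{i=1}^t\dim_F(U_i\cap W)\le k-1
\]
for every hyperplane $W$ of $V$.
\end{definition}

For $k\ge2$ the blocks define Baer sublines. The associated code is a $K$-linear MSRD code in $(F^{2\times2})^t$ with minimum distance $d=2t-k+1$. It is non-trivial if $2\le k\le 2t-2$. Segre's two questions on arcs become the following.

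\begin{problem}\label{A}
How many blocks can a non-trivial optimal design have?
\end{problem}

\begin{problem}\label{B}
Classify the optimal designs.
\end{problem}

Problem \ref{A} is a case of the sum-rank form of the MDS conjecture discussed in \cite{AKR,BGR,MP22}; see also \cite{AZ} for recent work on the length of MSRD codes. In the Hamming metric the conjecture was proved over prime fields by Ball \cite{Ball}. The linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP18} have up to $q-1$ blocks. The bound of Byrne, Gluesing-Luerssen and Ravagnani \cite[Theorem 6.12]{BGR} gives $t\le q+\lfloor (d-3)/2\rfloor$, and together with duality it gives about $2q$. We close this gap.

\begin{theorem}\label{main}
Let $q\ge53$. An optimal design with $2\le k\le 2t-2$ has $t\le q-1$.
\end{theorem}

Problem \ref{B} is among the open problems of \cite{SZ}. Let $\alpha_1,\dots,\alpha_t\in K^*$ have distinct norms, let $\eta\in K$, and put $\N_j(\alpha)=\alpha\sigma(\alpha)\cdots\sigma^{j-1}(\alpha)$. A design is of \textbf{Reed--Solomon type} if, in suitable coordinates,
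\begin{equation}\label{RS}
U_i=\{(z+\eta\N_k(\alpha_i)\sigma^k(z),\ \N_1(\alpha_i)\sigma(z),\ \dots,\ \N_{k-1}(\alpha_i)\sigma^{k-1}(z)):z\in K\}.
\end{equation}
For $\eta=0$ the code is a linearized Reed--Solomon code. For $\eta\neq0$ it has the shape of Neri's twisted codes \cite{Neri}; see \cite[Theorem 4.2]{SZ}. A design is of \textbf{chord type} if all blocks but one are as in \eqref{RS} with $\eta=0$, and the remaining block lies in the span of the first and last coordinate vectors.

\begin{theorem}\label{class}
For every $q$, an optimal design with $t\ge52$ and $5\le k\le 2t-5$ is of Reed--Solomon type or of chord type.
\end{theorem}

Nothing similar holds for arcs: over a large field a generic set of $t$ points is an arc, and it lies on no normal rational curve.

\begin{corollary}\label{long}
If $t\ge52$, $t>(q+5)/2$ and $4\le k\le2t-4$, then the code of an optimal design is a linearized Reed--Solomon code.
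\end{corollary}

Construction \ref{con} gives designs of chord type with $t=(q+1)/2$ for all odd $q$, so the bound $(q+5)/2$ is optimal up to an additive constant.

The determinant of a block is a Hermitian form on the code. We show that in dimension four these forms span a space containing a form of rank one, and that this forces the skew polynomial structure. Higher dimensions follow by gluing two projections, an idea used for arcs by Kaneta and Maruta \cite{KM}.

We treat only $K$-linear codes with $2\times2$ blocks, and Theorem \ref{main} leaves $q<53$ open. Some condition on $q$ is needed (Remark \ref{three}).

\subsection{Organization of the paper}

Section \ref{prel} contains preliminaries on codes, Hermitian forms and skew polynomials. Section \ref{four} classifies optimal designs in dimension four, and Section \ref{higher} proves Theorem \ref{class}. In Section \ref{number} we prove Corollary \ref{long} and Theorem \ref{main} and give examples. Section \ref{concl} lists open problems.

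\section{Preliminaries}\label{prel}

\subsection{Designs and codes}

The code of a design is $C=V^*$. A word $x\in C$ has components $x_i=x|_{U_i}$, which we view as vectors of $K^2$ after fixing a basis of $U_i$. Put $\delta(x)=\sum_i\dim_F\ker x_i$. The design is optimal exactly when $\delta(x)\le k-1$ for all $x\ne0$. We use the following facts.

\begin{itemize}
\item The dual of an MSRD code is an MSRD code of dimension $2t-k$ (\cite[Theorem 5]{MP19}, \cite[Theorem 5.2]{SZ}).
\item If $W\le U_a$ has dimension $w$, the subcode $C_W$ of words vanishing on $W$ has dimension $k-w$. Its restriction to the blocks other than $a$ is MSRD.
\item If $k\ge4$, the $2$-dimensional spaces $E_i=\la U_i\ra_K$ pairwise intersect trivially.
\item If $k=2$, the blocks define disjoint sets of $q+1$ points of $\mathrm{PG}(1,q^2)$. Hence $t\le q-1$.
\end{itemize}

\subsection{Hermitian forms}

Fix $\omega\in K^*$ with $\bar\omega=-\omega$ and define
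\[
H_i(x,z)=\omega\det(x_i,\bar z_i),\qquad H_i(x)=H_i(x,x).
\]
This is a Hermitian form on $C$, and $H_i(x)=0$ if and only if $\ker x_i\ne0$. So \emph{no $k$ of the $H_i$ have a common non-zero zero}.

The \textbf{support} of a form is the annihilator in $V$ of its radical. For $k\ge2$ the form $H_i$ has rank two and support $E_i$. The forms of rank one are the forms $Q_e(x,z)=x(e)\overline{z(e)}$ with $0\ne e\in V$. A Hermitian form on $K^2$ which vanishes at every vector of $F^2$ is a multiple of $\omega\det(x,\bar z)$.

\begin{lemma}\label{herm}
Let $\cH$ be an $F$-space of Hermitian forms on $K^n$ without a common non-zero zero.
\begin{enumerate}
\item $\dim\cH\ge n$.
\item If $n=\dim\cH=2$, then $\cH$ has exactly two members of rank one up to scalars. Their zeros form a basis in which all members are diagonal.
\item If $n=\dim \cH=3$ and $\cH$ has a member of rank two, then it has a member of rank one.
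\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the Chevalley--Warning theorem for quadratic forms in $2n$ variables. Let $n_r$ be the number of members of rank $r$, up to scalars. In Part 2 every point lies on exactly one member, so $n_1+n_2=q+1$ and $n_1+(q+1)n_2=q^2+1$. Hence $n_1=2$.

For Part 3, let $\psi$ be a non-trivial additive character of $F$. A form $H$ of rank $r$ has $\sum_x\psi(H(x))=(-1)^rq^{6-r}$. Summing over $H\in\cH$ gives
\[
n_3-qn_2+q^2n_1=q^2+q+1=n_1+n_2+n_3,
\]
so $n_2=(q-1)n_1$.
\end{proof}

\begin{lemma}\label{coeff}
In an optimal design any $k$ of the $H_i$ are linearly independent. If a combination of $k$ of them has rank one, then all its coefficients are non-zero.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{herm}. For the second it suffices to show that the common zeros of $H_1,\dots,H_{k-1}$ span $C$. By induction on $k$ they span $C_{\la u\ra}$ for every non-zero $u\in U_1$, and two such hyperplanes span $C$.
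\end{proof}

\subsection{Skew polynomials}

Given $\alpha_i\in K^*$ with norms $\lambda_i$, let $\tau$ act on $(K^2)^t$ by $(\tau x)_i=\alpha_i\bar x_i$. Then $\tau^2$ acts on block $i$ as the scalar $\lambda_i$. Call $y\in(K^2)^t$ a \textbf{generator} if $\ker y_i=0$ for all $i$. For $P=\sum p_j\tau^j$ with $p_j\in K$, put
\[
L_{k,\eta}=\{P:\deg P\le k,\ p_k=\eta p_0\}=\la 1+\eta\tau^k,\tau,\dots,\tau^{k-1}\ra_K .
\]
We say that $C$ is \textbf{standard} on a set $B$ of blocks if its restriction to $B$ is $L_{k,\eta}y$, where $y$ is a generator and the $\lambda_i$, $i\in B$, are distinct. This means that these blocks are as in \eqref{RS}. We call $(\tau,y,\eta)$ a \textbf{presentation}.

Replacing $y$ by $cy$, or $\tau$ by $c\tau$, with $c\in K^*$, gives another presentation. So does replacing $\tau$ by $\tau^{-1}$ and $y$ by $\tau^ky$, or by $\tau^{k-1}y$ if $\eta=0$. These three \textbf{changes} preserve the condition $\eta=0$. When $\eta=0$ they also preserve the \textbf{inner subcode} $\la\tau y,\dots,\tau^{k-2}y\ra$. When $k=4$ they preserve the condition $\eta\in F^*$.

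Every $x\in(K^2)^t$ can be written as $(x^{(0)}+x^{(1)}\tau)y$, where $x^{(0)},x^{(1)}$ are $K$-valued functions on the blocks. We rescale $H_i$ so that $H_i(y)=1$ and regard $\lambda$ as a function on the blocks. Then the vector $h(x,z)=(H_i(x,z))_i$ is
\begin{equation}\label{form}
h(x,z)=x^{(0)}\,\overline{z^{(0)}}-\lambda\,x^{(1)}\,\overline{z^{(1)}}.
\end{equation}
In particular, if $C$ lies in the span of the words $\tau^jy$, then blocks with the same norm have proportional forms. By Lemma \ref{coeff} this cannot happen in an optimal design with $k\ge2$.

\begin{theorem}[{see \cite{Neri} and \cite[Theorem 2.2]{SZ}}]\label{roots}
Suppose that the $\lambda_i$ are distinct and that $P$ has degree $n$. Then $\delta(Py)\le n$. If equality holds, then $\N(p_0/p_n)=\prod_i\lambda_i^{\dim\ker(Py)_i}$.
\end{theorem}

In particular $y,\tau y,\dots,\tau^{2t-1}y$ is a basis of $(K^2)^t$.

\begin{lemma}\label{short}
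Let $C=L_{k,\eta}y$ and let $W\le U_a$ have dimension $w\in\{1,2\}$. Put $c=\lambda_a$ if $w=2$, and $c=\alpha_a\overline{y_a(u)}/y_a(u)$ if $W=\la u\ra$. Then
\[
C_W=L_{k-w,-c\eta}\,(\tau^w-c)y,
\]
and $\tau^w-c$ is bijective on every block other than $a$. For $w=1$, $c$ runs over all elements of norm $\lambda_a$ as $W$ varies.
\end{lemma}

\begin{proof}
Division with remainder shows that $Py$ vanishes on $W$ if and only if $P=P'(\tau^w-c)$ for some $P'$. Now compare the constant and leading coefficients. The remaining claims follow from $\lambda_i\ne\lambda_a$ and Hilbert's Theorem 90.
\end{proof}

\begin{lemma}\label{unique}
If $k\ge3$ and $t\ge k/2+3$, then any two presentations of a standard code differ by a sequence of changes.
\end{lemma}

\begin{proof}
We first show that $\tau$ is unique up to scalars and inversion. Let $k=3$. By \eqref{form}, the span of the $H_i$ consists of the forms whose matrices, in the coordinates $p_0,p_1,p_2$, are
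\[
\begin{pmatrix}\mu&-\eta\mu_2&\mu_1\\-\bar\eta\mu_2&-\mu_1&0\\ \mu_1&0&\mu_2\end{pmatrix},\qquad \mu,\mu_1,\mu_2\in F.
\]
The members of rank one are the multiples of $\N(p_0)$ and, if $\eta=0$, of $\N(p_2)$. Their radicals are $\la\tau y,\tau^2y\ra$ and $\la y,\tau y\ra$. On either radical the $H_i$ span a pencil, and its two members of rank one vanish at the two displayed words. These words determine $\tau$ up to scalars and inversion.

For $k\ge4$ we apply induction to $C_W$, where $W\le U_a$, with $w=1$ if $k=4$ and $w=2$ otherwise. This gives the claim on all blocks other than $a$. Two choices of $a$ give it on all blocks, because $\tau^{-1}=\lambda^{-1}\tau$ is not proportional to $\tau$ on their overlap.

Now fix $\tau$. The space $D=C+\tau C$ equals $\la y,\dots,\tau^ny\ra$, where $n=k$ if $\eta=0$ and $n=k+1$ otherwise. Since $n+2\le 2t$, we have $\bigcap_{j=0}^n\tau^{-j}D=\la y\ra$. So $y$ is unique up to a scalar, and it determines $\eta$.
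\end{proof}

\section{Optimal designs in dimension four}\label{four}

In this section $k=4$ and $t\ge27$. Passing to $C_{U_1}$ shows that $q\ge t$. A non-zero word vanishes on at most one block. For a set $I$ of blocks, let $\cH_I$ be the $F$-span of the $H_i$ with $i\in I$.

\subsection{A form of rank one}

\begin{lemma}\label{rankone}
If $|I|=4$, then $\cH_I$ contains a form of rank one.
\end{lemma}

\begin{proof}
Let $I=\{1,2,3,4\}$, $X=C_{U_2}$ and $Z=C_{U_1}$, so that $C=X\oplus Z$. Call $\xi\in X$ \emph{real} if $\xi_1\in F^2$, and $\zeta\in Z$ real if $\zeta_2\in F^2$. Each of $X$ and $Z$ has $q+1$ real points. For non-zero real $\xi,\zeta$, the forms $H_1,H_2$ vanish on $\la\xi,\zeta\ra$.

For $j=3,4$ the bilinear form $b_j(\xi,\zeta)=\det(\xi_j,\zeta_j)$ is non-degenerate. It does not vanish at non-zero real pairs, since otherwise some non-zero word would have $\delta\ge4$. Let $D(\gamma;\xi,\zeta)$ be the Gram determinant of $H_4+\gamma H_3$ on $\xi,\zeta$. It is quadratic in $\gamma$, and the product of its roots is $\N(b_4)/\N(b_3)$.

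\textbf{Step 1:} there is $\gamma\in F$ such that $D(\gamma;\xi,\zeta)=0$ for all real $\xi,\zeta$.

The space $\la\xi\ra\oplus Z$ is $C_{\la u\ra}$ for some $u\in U_1$. By Lemmas \ref{herm} and \ref{coeff}, some form $H_4+a(\xi)H_3+cH_2$ with $a(\xi)\ne0$ has rank one on it. Hence $a(\xi)$ is a root of $D(\,\cdot\,;\xi,\zeta)$ for every real $\zeta$. In the same way there is $a'(\zeta)\neq0$ which is a root for every real $\xi$.

If $a$ takes the same value at three real points, that value works, because $D$ is a binary quadratic form in $\xi$. Suppose that it does not, and fix real points $\zeta,\zeta'$. At least $q-3\ge5$ real points $\xi$ have $a(\xi)\notin\{a'(\zeta),a'(\zeta')\}$, and for these
\[
a(\xi)=\frac{\N(b_4(\xi,\zeta))}{a'(\zeta)\,\N(b_3(\xi,\zeta))}=\frac{\N(b_4(\xi,\zeta'))}{a'(\zeta')\,\N(b_3(\xi,\zeta'))}.
\]
Clearing denominators gives an identity of binary quartic forms in $\xi$. The four norms are irreducible over $F$, and the fractions are not constant. Hence $\N(b_3(\cdot,\zeta))$ and $\N(b_3(\cdot,\zeta'))$ are proportional. So $b_3(\cdot,\zeta')$ is proportional to $b_3(\cdot,\zeta)$ or to its conjugate. As $b_3$ is non-degenerate, this leaves at most two real points $\zeta'$, a contradiction.

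\textbf{Step 2:} put $H=H_4+\gamma H_3$. Then
\[
H(\xi)H(\zeta)=\N(H(\xi,\zeta))
\]
is a polynomial identity in the real coordinates of $\xi$ and $\zeta$.

Suppose that $H(\xi,\zeta)$ is not identically zero. By unique factorization there are linear forms $f$ on $X$ and $g$ on $Z$, and $c\in F^*$, such that on real vectors
\[
H(\xi,\zeta)=f(\xi)\overline{g(\zeta)},\qquad H(\xi)=c\N(f(\xi)),\qquad H(\zeta)=c^{-1}\N(g(\zeta)).
\]
Let $e\in V$ be the functional $f+c^{-1}g$ on $X\oplus Z$. The form $H-cQ_e$ vanishes on $X\times Z$ and at all real vectors. So it is a combination of $H_1$ and $H_2$, and $Q_e\in\cH_I$.

Suppose now that $H(\xi,\zeta)$ is identically zero. By symmetry we may assume that $H(\xi)=0$ for all real $\xi$. Then some $H'=H-cH_1$ depends only on the second block. If $H'$ and $H_2$ had a common non-zero zero $\zeta\in Z$, we could take $\zeta$ real, and $H,H_1,H_2$ would vanish on $\la\xi,\zeta\ra$ for any real $\xi\ne0$. A zero of $H_3$ there would be a common zero of $H_1,\dots,H_4$. So Lemma \ref{herm} applies to $\la H',H_2\ra$ on $Z$ and gives a form of rank one.
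\end{proof}

\subsection{The span of the forms}

Call a set $J$ of five blocks \textbf{free} if $\dim\cH_J=5$.

\begin{lemma}\label{free}
If $J$ is free, there is $b\in J$ such that $\cH_J$ contains a $3$-dimensional space of forms with support in $E_b$.
\end{lemma}

\begin{proof}
For $j\in J$ choose $Q_{e_j}\in\cH_{J\setminus\{j\}}$. By Lemma \ref{coeff} the five points $\la e_j\ra$ are distinct.

\textbf{Step 1:} three of these points are collinear.

Suppose not, so that $r=\dim\la e_j:j\in J\ra\in\{3,4\}$. Take $r$ of the $e_j$ as a basis of their span. If $r=4$, the remaining form is not diagonal. If $r=3$, the remaining two vectors have no zero coordinate, so the off-diagonal parts of their forms are not proportional. In both cases the five forms $Q_{e_j}$ are a basis of $\cH_J$. As $\cH_J$ has no common zero, $r=4$.

The unique linear relation among the $e_j$ involves a set $L\subseteq J$ with $|L|\ge4$. Write $H_i$ as a combination of the $Q_{e_j}$, $j\in Y_i$, with non-zero coefficients. Its rank is $|Y_i|$ if $L\not\subseteq Y_i$, and at least $|Y_i|-2$ otherwise. So either $|Y_i|=2$ and $E_i=\la e_j:j\in Y_i\ra$, or $Y_i=L$ has size four and $E_i$ lies in the $3$-dimensional space $\la e_j:j\in L\ra$. The $E_i$ pairwise intersect trivially. Hence the first case occurs at most twice and the second at most once, contradicting $|J|=5$.

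\textbf{Step 2:} three collinear points span a $2$-dimensional space $E$, and their forms span a $3$-dimensional space $\mathcal Q\subseteq\cH_J$. We show that $E=E_b$ for some $b\in J$.

Let $A=\la x,x'\ra$ be the annihilator of $E$ in $C$, and suppose that $A$ vanishes on no block of $J$. Let $R\le K^J$ be the space orthogonal to the coefficient vectors of the forms in $\mathcal Q$. It has dimension two and is stable under conjugation. Moreover $h(a,z)\in R$ for all $a\in A$ and $z\in C$, so no coordinate vanishes on $R$. Consider the semilinear map
\[
\varphi:C\to R^2,\qquad z\mapsto(h(x,z),h(x',z)).
\]
Let $S$ be the set of $i\in J$ for which $x_i,x'_i$ are dependent. For $i\in S$ a non-zero word $s_ix+s_i'x'$ vanishes on block $i$, and these words are pairwise non-proportional. The image of $\varphi$ is annihilated by the non-zero functionals $f_i(r,r')=s_ir_i+s'_ir'_i$. So the $f_i$ span a space of dimension at most $\dim\ker\varphi$.

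The kernel of $\varphi$ vanishes on the blocks outside $S$, and its image in each block of $S$ has dimension at most one. It therefore has dimension $0$ if $|S|\le3$, at most $1$ if $|S|=4$, and at most $2$ if $|S|=5$. The $f_i$ are pairwise non-proportional, so $|S|\in\{0,5\}$. If $|S|=5$, the $f_i$ are five tensors of rank one in a $2$-dimensional space, with pairwise non-proportional first factors. Their second factors are then proportional, which gives $\dim R=1$. Hence $S=\emptyset$.

Put $\Delta_i=\det(x_i,x'_i)\neq0$. Cramer's rule gives $\bar z\in\Delta^{-1}R\cdot A$ for all $z\in C$, where products are componentwise and spans are understood. Since $h(A,A)\subseteq R$, we obtain
\[
h(C,C)\subseteq \N(\Delta)^{-1}R\cdot R\cdot R .
\]
The space on the right has dimension at most four. So the five forms are dependent, a contradiction.
\end{proof}

\begin{lemma}\label{span}
There is a set $I$ of four blocks such that $\cH_I$ contains all but at most five of the $H_i$.
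\end{lemma}

\begin{proof}
To a free set $J$ assign $I=J\setminus\{b\}$, with $b$ as in Lemma \ref{free}. Then $\cH_I$ contains a $2$-dimensional space of forms with support in $E_b$. Suppose that this also holds for some $b'\notin I$ with $b'\ne b$. The two spaces then span $\cH_I$. So for $i\in I$ the support $E_i$ is the sum of a subspace of $E_b$ and a subspace of $E_{b'}$, which is impossible. Hence the assignment is injective, and there are at most $\binom t4$ free sets. Each contains five sets of size four, so some $I$ lies in at most five free sets.
\end{proof}

\subsection{The normal form}

Let $e_0,\dots,e_{k-1}$ denote the basis of $V$ given by the coefficients $p_0,\dots,p_{k-1}$ of a presentation.

\begin{proposition}\label{dimfour}
If $k=4$ and $t\ge27$, then $C$ is standard on all blocks except possibly one. If there is an exceptional block $s$, then either $\eta=0$ and $E_s=\la e_0,e_3\ra$, or $\eta\in F^*$ and $E_s=\la e_1,e_3\ra$.
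\end{proposition}

\begin{proof}
Let $\cH=\cH_I$ be as in Lemma \ref{span}.

\textbf{Step 1:} $C$ is standard on at least $t-11$ blocks.

Choose $Q_e\in\cH$, with radical $A$. By Lemma \ref{herm} the restriction of $\cH$ to $A$ has dimension three. It has a member of rank two, since $e$ lies in at most one $E_i$. So it has a member of rank one, with radical $A'$. The restriction of $\cH$ to $A'$ is a pencil, diagonal in some basis $y,y'$.

Let $B$ be the set of $i$ with $H_i\in\cH$ and $H_i(y)H_i(y')\ne0$. Then $|B|\ge t-11\ge16$. On $B$ the word $y$ is a generator, and $H_i(y,y')=0$ gives $y'_i=\alpha_i\bar y_i$. Thus $y'=\tau y$. The word $y'+cy$ is a zero of $H_i$ whenever $\lambda_i=\N(c)$, so each value of $\lambda$ occurs at most three times. Hence $\lambda$ takes at least six values on $B$. For the rest of this step we work on $B$.

A member of $\cH$ vanishing on $A'\times A'$ also vanishes on $A\times A'$. Hence $h(A,A')$ lies in the span $\la1,\lambda\ra$ of $h(A',A')$. By \eqref{form}, every $z\in A$ has $z^{(0)}\in\la1,\lambda\ra$ and $z^{(1)}\in\la\lambda^{-1},1\ra$. Thus
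\[
\la y,\tau y\ra\subset A\subset\la\tau^{-1}y,y,\tau y,\tau^2y\ra .
\]
After replacing $y$ by $\tau^{-1}y$ if necessary, $A=L_{3,\theta}y$ for some $\theta\in K$.

Put $\nu=\N(\theta)$. By \eqref{form}, $h(A,A)$ spans $R=\la\lambda,\lambda^2,1-\nu\lambda^3\ra$, and as before $h(C,A)\subseteq R$. For $z\in C$ this says that $\lambda z^{(0)}$, $\lambda z^{(1)}$ and $z^{(0)}-\bar\theta\lambda^2z^{(1)}$ lie in $R$. The first two conditions give
\[
z^{(0)}=a+b\lambda+c(\lambda^{-1}-\nu\lambda^2),\qquad z^{(1)}=a'+b'\lambda+c'(\lambda^{-1}-\nu\lambda^2).
\]
The functions $\lambda^{-1},1,\dots,\lambda^4$ are independent, so the third condition gives
\[
c=0,\qquad \bar\theta\nu c'=0,\qquad \bar\theta b'=\nu a .
\]
If $\theta\ne0$, the solutions form a space of dimension three, whereas $\dim C=4$. So $\theta=0$ and
\[
\la y,\tau y,\tau^2y\ra\subset C\subset\la\tau^{-1}y,y,\tau y,\tau^2y,\tau^3y\ra .
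\]
After a shift of $y$, therefore, $C=L_{4,\eta}y$ on $B$. The norms are distinct by the remark following \eqref{form}.

\textbf{Step 2:} the members of $\cH$ of rank at most two.

By \eqref{form}, $\cH$ consists of the orthogonal sums of the forms
\[
\begin{pmatrix}\mu&\mu_1+\eta\mu_3\\ \mu_1+\bar\eta\mu_3&\mu_2\end{pmatrix}\ \text{on }(p_0,p_2)
\qquad\text{and}\qquad
-\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&\mu_3\end{pmatrix}\ \text{on }(p_1,p_3),
\]
with $\mu,\mu_1,\mu_2,\mu_3\in F$. Distinguishing cases by the rank of the second matrix, we find that the non-zero members of rank at most two are, up to scalars:
\begin{enumerate}
\item[(a)] the form \eqref{form} at a value $\lambda\in F^*$, when the second matrix has rank one and $\mu_2\ne0$; different values of $\lambda$ give different supports;
\item[(b)] $\N(p_0)$ and, if $\eta=0$, the combinations of $\N(p_0)$ and $\N(p_3)$;
\item[(c)] $\N(p_3)-\eta\N(p_1)$, if $\eta\in F^*$.
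\end{enumerate}

\textbf{Step 3:} the blocks $s\notin B$.

Suppose first that $H_s\in\cH$. If $H_s$ is as in (a), then $U_s$ defines the same Baer subline as the block \eqref{RS} for some $\alpha$ of norm $\lambda$. So $U_s$ is $c$ times that block for some $c\in K^*$, and this is the block \eqref{RS} for $\alpha c/\bar c$. Thus the presentation extends to $s$. Cases (b) and (c) are the two stated exceptions.

Suppose next that $H_s\notin\cH$. Apply Lemma \ref{free} to $s$ and four blocks of $B$. It shows that $\cH$ contains a pencil of forms with support in $E_b$, where $b$ is one of these five blocks. At most one of its $q+1$ members is as in (a), and at most one is as in (c). Hence $\eta=0$ and $E_b=\la e_0,e_3\ra$. This is not the support of a block of $B$, so $b=s$.

Finally, the $E_i$ are distinct, so there is at most one exceptional block.
\end{proof}

\section{Classification in higher dimension}\label{higher}

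Let $k\ge5$. Put $w=1$ if $k\le6$ and $w=2$ if $k\ge7$, so that $k-2w\ge3$. For a block $a$ and a chosen $W_a\le U_a$ of dimension $w$, write $C^a=C_{W_a}$.

\begin{lemma}\label{glue}
Let $a\ne b$, and let $B$ be a set of at least $k/2+3$ other blocks. If $C^a$ is standard on $B\cup\{b\}$ and $C^b$ is standard on $B\cup\{a\}$, then $C$ is standard on $B$.
\end{lemma}

\begin{proof}
We work on $B$. By Lemma \ref{short}, both presentations induce presentations of $C^a\cap C^b$. By Lemma \ref{unique} we may change the presentation of $C^b$ so that the induced ones agree. Thus
\[
C^a=L_{k-w,\eta_1}y_1,\qquad C^b=L_{k-w,\eta_2}y_2,\qquad (\tau^w-c_1)y_1=(\tau^w-c_2)y_2=:z,
\]
and $C^a\cap C^b=L_{k-2w,\eta_0}z$ with $\eta_0=-c_1\eta_1=-c_2\eta_2$. If $c_1=c_2$, then $y_1=y_2$ and $\eta_1=\eta_2$, so $C^a=C^b$, which is false. Put $y=y_1-y_2$. Then
\[
(\tau^w-c_2)y=(c_1-c_2)y_1,\qquad(\tau^w-c_1)y=(c_1-c_2)y_2 .
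\]
So $y$ is a generator, and there are $\eta',\eta''$ with $C^a\subseteq L_{k,\eta'}y$ and $C^b\subseteq L_{k,\eta''}y$. Both codes contain the word $(1+\eta_0\tau^{k-2w})z$, which is $Py$ for some $P$ with $p_0\ne0$. Hence $\eta'=\eta''$. Since $C=C^a+C^b$ has dimension $k$, it equals $L_{k,\eta'}y$.
\end{proof}

\begin{proposition}\label{induct}
If $k\ge5$ and $t\ge26+\lfloor k/2\rfloor$, then the design is of Reed--Solomon type or of chord type.
\end{proposition}

\begin{proof}
We use induction on $k$. Each $C^a$, restricted to the other $t-1$ blocks, is covered by the induction hypothesis or by Proposition \ref{dimfour}. So it is standard on all these blocks except possibly one, say $s(a)$. Since $\binom t2>t$, there are $a\ne b$ with $b\ne s(a)$ and $a\ne s(b)$. By Lemma \ref{glue}, $C=L_{k,\eta}y$ on a set $B_0$ of at least $t-4$ blocks.

For $b\in B_0$, Lemma \ref{short} gives a presentation of $C^b$ on $B_0\setminus\{b\}$, with twist $-c_b\eta$. If $k=5$, choose $W_b$ so that $-c_b\eta\notin F^*$. This is possible because $c_b$ takes $q+1$ values of equal norm.

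Fix $s\notin B_0$. Compare this presentation of $C^b$ with the one given by induction, using Lemma \ref{unique}. One of the following holds:
\begin{enumerate}
\item[(i)] the presentation of $C^b$ extends to $s$;
\item[(ii)] $\eta=0$, and the inner subcode of $C^b$ vanishes on $s$.
\end{enumerate}
There are two blocks $b,b'\in B_0$ giving the same alternative.

In case (i), Lemma \ref{glue} shows that $C$ is standard on $(B_0\setminus\{b,b'\})\cup\{s\}$. By Lemma \ref{unique}, the presentation of $C$ on $B_0$ extends to $s$.

In case (ii), the words $\tau^j(\tau^w-c_b)y$ and $\tau^j(\tau^w-c_{b'})y$ with $1\le j\le k-w-2$ vanish on $s$. As $c_b\ne c_{b'}$ and $k-w-2\ge w$, they span $\la\tau y,\dots,\tau^{k-2}y\ra$. Hence $E_s=\la e_0,e_{k-1}\ra$. This happens for at most one $s$.

The norms of all the standard blocks are distinct by the remark following \eqref{form}.
\end{proof}

\begin{lemma}\label{dual}
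Let $3\le k\le2t-3$. Duality preserves each of the following classes: Reed--Solomon type, Reed--Solomon type with $\eta=0$, and chord type.
\end{lemma}

\begin{proof}
Let $B$ be the set of standard blocks and put $n=2|B|$. On $B$ define $(\tau'z)_i=\overline{\alpha_iz_i}$. For the standard bilinear form we have $\tau x\cdot z=\overline{x\cdot\tau'z}$. Choose $z\ne0$ orthogonal to $y,\dots,\tau^{n-2}y$. Then $\tau^ay\cdot\tau'^{\,b}z$ is zero for $0\le a+b\le n-2$, and non-zero for $a+b=n-1$. So $z,\dots,\tau'^{\,n-1}z$ is a basis, and $z$ is a generator. Moreover, when $0\le j-i\le n-1$,
\[
\la\tau^iy,\dots,\tau^jy\ra^\perp=\la\tau'^{\,-i}z,\dots,\tau'^{\,n-2-j}z\ra .
\]
This settles the case $\eta=0$. A $k$-dimensional code is standard exactly when it lies between $\la\tau y,\dots,\tau^{k-1}y\ra$ and $\la y,\dots,\tau^ky\ra$ for some generator $y$, and the formula shows that this condition is self-dual.

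For the chord type, the dual restricts on $B$ to $\la\tau y,\dots,\tau^{k-2}y\ra^\perp$, which is standard with twist $0$. Its inner subcode is $\la y,\dots,\tau^{k-1}y\ra^\perp$, and the corresponding words vanish on the exceptional block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemma \ref{dual} we may assume that $k\le t$. Then $t\ge52$ gives $t\ge26+\lfloor k/2\rfloor$, and Proposition \ref{induct} applies.
\end{proof}

\section{The number of blocks}\label{number}

\subsection{Bounds}

\begin{proof}[Proof of Corollary \ref{long}]
By Lemma \ref{dual} we may assume that $k\le t$. By Propositions \ref{dimfour} and \ref{induct}, $C=L_{k,\eta}y$ on a set $T$ of at least $t-1$ blocks. We must exclude two cases.

If $\eta\ne0$, put $n=k$ and $\kappa=\eta^{-1}$. If the design is of chord type, choose a vector $ae_0+be_{k-1}$ with $ab\ne0$ in the exceptional block, and put $n=k-1$ and $\kappa=-b/a$. In both cases it suffices to find a monic $P$ of degree $n$ with $p_0=\kappa$ whose kernels on $T$ have total dimension $n$. Indeed $P$ then defines a non-zero word of $C$ with $\delta\ge k$.

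Choose $S\subseteq T$ with $|S|=n-2$. Since $2|T|-(q-1)\ge5$, at least five ordered pairs $(i,l)\in T^2$ satisfy
\[
\lambda_i\lambda_l\prod_{j\in S}\lambda_j=\N(\kappa).
\]
At most two of them have $i=l$, and at most two have $\{i,l\}=S$. Take any other pair. In the list formed by $S$, $i$ and $l$, each block occurs at most twice, and some block occurs exactly once. Put that block last.

We build $P$ as a product of linear factors, one for each entry $j$ of the list. Let $P'$ be the product so far. By Theorem \ref{roots} there is $u\in U_j$ with $v=(P'y)_j(u)\ne0$. Multiply $P'$ on the left by $\tau-\alpha_j\bar v/v$. This enlarges the kernel on block $j$, and multiplies the norm of the constant term by $\lambda_j$. At the last step $(P'y)_j$ is bijective, so $\alpha_j\bar v/v$ can be any element of norm $\lambda_j$. We can therefore arrange that $p_0=\kappa$.
\end{proof}

For $k=3$ we need a classical result. A \textbf{flock} is a set of $q-1$ pairwise disjoint Baer sublines of $\mathrm{PG}(1,q^2)$.

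\begin{theorem}[Thas \cite{Thas} for $q$ even, Orr \cite{Orr} for $q$ odd]\label{flock}
Every flock is linear, that is, the Hermitian forms defining its sublines lie in a pencil.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $t\ge q\ge53$. By duality we may assume that $k\le t$. The case $k=2$ was settled in Section \ref{prel}. If $k\ge4$, Corollary \ref{long} gives $t$ distinct norms in $F^*$, a contradiction.

Let $k=3$, and let $z^{[i]}$ span the subcode vanishing on $U_i$. These words are pairwise non-proportional, and $H_b(z^{[1]})\ne0$ for $b\ne1$. For non-zero $u\in U_1$, the forms $H_b$ with $b\neq1$ define disjoint sublines in $C_{\la u\ra}$. So $t=q$, and they form a flock which misses $z^{[1]}$.

By Theorem \ref{flock} and Lemma \ref{herm}, these forms are simultaneously diagonal on $C_{\la u\ra}$ in a basis containing $z^{[1]}$. Hence the functionals
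\[
H_b(\,\cdot\,,z^{[1]})/H_b(z^{[1]}),\qquad b\ne1,
\]
agree on $C_{\la u\ra}$. Letting $u$ vary, they agree on $C$. Their common kernel contains $z^{[b]}$ for every $b\ne1$, because $z^{[b]}$ spans the radical of $H_b$. It does not contain $z^{[1]}$. So $z^{[1]}\notin\la z^{[3]},z^{[4]}\ra$. The same argument with block $2$ in place of block $1$ puts $z^{[1]},z^{[3]},z^{[4]}$ in a $2$-dimensional space, a contradiction.
\end{proof}

The bound is attained for all $2\le k\le2t-2$ by \eqref{RS} with $\eta=0$ and $t=q-1$.

\subsection{Examples}

The doubly-extended linearized Reed--Solomon codes of \cite{NSZ} have two extra blocks of length one, given by $e_0$ and $e_{k-1}$. The next construction replaces them by a single square block. We have not found it in the literature.

\begin{construction}\label{con}
Let $q$ be odd, $t=(q+1)/2$ and $3\le k\le2t-2$. Let $U_1,\dots,U_{t-1}$ be as in \eqref{RS}, with $\eta=0$ and with the non-zero squares of $F$ as norms. Let $\N(\beta)$ be a non-square and put
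\[
U_t=\{(z,0,\dots,0,\beta\bar z):z\in K\}.
\]
This is an optimal design of chord type. If $k\le 2t-8$, it is not of Reed--Solomon type.
\end{construction}

\begin{proof}
A non-zero $P$ of degree at most $k-1$ acts on $U_t$ as $z\mapsto p_0z+p_{k-1}\beta\bar z$. We bound its kernels on the other blocks by Theorem \ref{roots}.

If this map is bijective, then $\delta\le k-1$. If it is zero, then $P=P'\tau$ with $\deg P'\le k-3$, so the other blocks contribute at most $k-3$. If its kernel has dimension one, then $\N(p_0/p_{k-1})=\N(\beta)$ is not a product of the norms $\lambda_i$. So the other blocks contribute at most $k-2$. The design is therefore optimal.

Suppose that it had a presentation on all blocks. By Lemma \ref{unique} this presentation would have twist $0$ and the same inner subcode. That subcode would contain a generator, but it vanishes on $U_t$.
\end{proof}

\begin{remark}\label{three}
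Let $\N(\beta)\notin\{0,1\}$. The blocks $\{(z,\bar z,0)\}$, $\{(0,z,\bar z)\}$ and $\{(\beta\bar z,0,z)\}$, $z\in K$, have forms proportional to
\[
\N(x_1)-\N(x_2),\qquad\N(x_2)-\N(x_3),\qquad\N(x_3)-\N(\beta)\N(x_1).
\]
These have no common non-zero zero, and none of them vanishes on the radical of another. So the blocks form an optimal design with $t=k=3$. For $q=3$ it has $t=q$.
\end{remark}

\section{Conclusions and open problems}\label{concl}

We have determined the largest number of Baer sublines in a non-trivial optimal design for $q\ge53$, and the possible shapes of such designs with many blocks. The following questions remain.

\begin{itemize}
\item Is $(q,t,k)=(3,3,3)$ the only non-trivial exception to $t\le q-1$?
\item Classify the optimal designs with $k=3$. Lemma \ref{free} uses $k=4$ in an essential way.
\item Determine exactly which twists $\eta$, and which exceptional blocks, give optimal designs for a given set of norms.
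\item Does Theorem \ref{main} hold for MSRD codes in $(\F_q^{2\times2})^t$ which are only $\F_q$-linear? The determinants are then quadratic forms, and Lemma \ref{herm} no longer provides a member of small rank.
\end{itemize}

\end{document}
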